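\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lem}{Lemma}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\Ng}{\mathcal{N}^{\circlearrowleft}}

\begin{document}
\title{Absence of a moving phase in the Raise and Peel model}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove that the rate of global avalanches in the Raise and Peel model, which
is half the growth velocity of the interface, vanishes in the limit of large
system size $L$ for every ratio $u$ of the adsorption and desorption rates. This
settles a question on which Monte Carlo studies disagree, and disproves the later
prediction of a positive limiting velocity for $u>1$. More generally, for
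periodic and open boundaries, the current per site carried by avalanches larger
than $s$ vanishes as $s\to\infty$, uniformly in $L\ge s$. We also locate the
crossover at large $u$: the rate is asymptotic to $u/4$ when $1\ll\ln L\ll u$ and
is $o(u)$ when $\ln L\gg u$.
\end{abstract}

\section{Introduction}

The Raise and Peel model (RPM) of de Gier, Nienhuis, Pearce and Rittenberg
\cite{GNPR} describes a one-dimensional interface that grows by adsorbing single
tiles and shrinks through non-local avalanches. Its only parameter is the ratio
$u$ of the rates of these two processes. At $u=1$ the generator is the
Temperley-Lieb Hamiltonian. The model is then integrable, and its stationary
state belongs to the circle of problems around the Razumov-Stroganov
correspondence \cite{RS,CS}.

On a ring of $L$ sites the basic dynamical observable is the number of global
avalanches per unit time, $J_L(u)$. It equals half the growth velocity of the
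interface and, up to sign, the current of the associated non-local exclusion
process \cite{AR}. At $u=1$ its large deviations were studied in \cite{PPR}.
Povolotsky \cite{P} used Baxter's T-Q equation to prove the formula conjectured
by Pyatov,
\begin{equation}\label{eq:P}
J_L(1)=\frac{3L}{4(L^2-1)} .
\end{equation}
Thus at the integrable point an infinitely long interface does not move.

For $u\ne1$ the published picture rests on numerical work. It suggests a massive
phase for $u<1$ and a self-organized critical regime for $u>1$ \cite{ALR}. Does
the interface move in the latter regime? Alcaraz and Rittenberg \cite{AR}
concluded from their simulations that $J_L(u)\to0$ for every $u$. Jara and
Alcaraz \cite{JA} went to much larger rings, with up to $5\cdot10^5$ sites, and
reversed this conclusion. They found a positive limiting velocity for $u>1$ and
built their estimates of the critical exponents on it. Their answer is the
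natural one. Without desorption the model is the totally asymmetric exclusion
process (TASEP), whose limiting current is $u/4$, and at large $u$ desorption
looks like a small perturbation.

We prove that nevertheless
\[
\lim_{L\to\infty}J_L(u)=0\qquad\text{for every }0<u<\infty .
\]
Arbitrarily weak peeling therefore brings the velocity of an infinite interface
to zero. This follows from a bound on the current carried by all large
avalanches, which also holds for the original model with open boundaries. We show
in addition that the TASEP value of the current survives as long as
$\ln L=o(u)$. So at large $u$ a simulation of feasible size must see a moving
interface.

The RPM is not monotone, and no exact solution is known for $u\neq1$. Our
argument is probabilistic. If the interface moves, then the minimum of the height
over an interval of length about $n$ often rises twice within a time that does
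not depend on $n$. We modify such a history so that the lowest valley stays
unfilled while the rest of the interval rises. One tile arriving next to this
valley then causes an avalanche of size at least $n$. The main work is to show
that the probability cost of the modification is independent of $n$ and $L$,
although the unfilled valley intercepts avalanches of unbounded length. It
follows that avalanches of size at least $n$ occur at rate at least $c/n$ per
site. Since the harmonic series diverges, they would remove more tiles than are
adsorbed.

The last step is related to an observation of Alcaraz, Levine and Rittenberg
\cite{ALR}, that an avalanche exponent exactly equal to $2$ conflicts with the
finiteness of the mean avalanche size. We also use the link representation of the
RPM \cite{GNPR}, the fact that TASEP updates commute with taking minima of height
functions \cite{Se}, and the general idea of local modification, familiar from
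percolation theory.

Section 2 describes the model and states the two theorems. Section 3 contains the
modification argument. In Section 4 we sum its outcome over all scales and then
treat the regime $\ln L\ll u$. Section 5 discusses what remains open.

\section{The model, avalanche currents and main results}

\subsection{Definition of the model}

Let $L\ge4$ be even. A \emph{configuration} is a function $h:\Z_L\to\Z$ with
$|h(z+1)-h(z)|=1$ and $h(z)\equiv z\pmod 2$. We also view it as a periodic
function on $\Z$. Each edge $\{z,z+1\}$ is a \emph{step}, directed up or down. A
site is a \emph{valley} if both its neighbors are higher, a \emph{peak} if both
are lower, and a \emph{slope} otherwise.

A \emph{link} is an interval $[a,b]$ with $2\le b-a\le L$, taken modulo $L$, such
that
\[
h(a)=h(b)<h(z)\qquad\text{for }a<z<b .
\]
Its \emph{ends} are $a,b$, its \emph{base} is $h(a)$, and its \emph{interior}
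$(a,b)$ consists of the sites strictly between the ends. The steps $\{a,a+1\}$
and $\{b-1,b\}$ are called \emph{partners}. Every step has exactly one partner. A
site $z$ lies in the interiors of exactly $h(z)-\min h$ links.

Each site carries two Poisson clocks, and all clocks are independent.
\begin{itemize}
\item The \emph{adsorption clock} has rate $u$. When it rings at $z$,
\begin{equation}\label{eq:ads}
h(z)\longmapsto 1+\min\{h(z-1),h(z+1)\}.
\end{equation}
This raises a valley by $2$, adding one tile, and has no effect at a peak or a
slope.
\item The \emph{desorption clock} has rate $1$. It has an effect only if $z$ is a
slope. Then $z$ is an end of exactly one link $[a,b]$, and this link is
\emph{peeled}: all heights in $(a,b)$ decrease by $2$. This event is an
\emph{avalanche} of \emph{size} $b-a-1$. Its ends and base are those of the link,
and it \emph{covers} the subsets of $(a,b)$.
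\end{itemize}
These rules define the \emph{periodic} model. Unless stated otherwise, the
process $h_t$ starts from the substrate, which has height $0$ at even sites and
$1$ at odd sites. The \emph{open} model of \cite{GNPR} is obtained by deleting the
adsorption clock at site $0$. Its configurations satisfy $h\ge h(0)=0$, so they
are Dyck paths.

An avalanche with base $k$ leaves its interior at heights at least $k-1$, and the
slope that triggers it has a neighbor at height $k-1$. Hence $\min h_t$ never
decreases, and the interface never goes below the substrate.

In the convention of \cite{PPR,P}, two layers of tiles are erased whenever they
are completed, and this is called a global avalanche. We keep these layers. The
number of global avalanches up to time $t$ is then
$\Ng_t=\lfloor\frac12\min h_t\rfloor$. The word ``avalanche'' alone will always
mean the peeling of a link.

\subsection{Laws of large numbers in a large system}

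Let $\cA_t$ be the number of tiles adsorbed up to time $t$. Let $\cD^{(s)}_t$ be
the sum of the sizes of those avalanches up to time $t$ whose size is at most
$s$. The difference
\[
\cK^{(s)}_t=\cA_t-\cD_t^{(s)}
\]
counts the tiles that either remain in the interface or were removed by
avalanches larger than $s$. All sizes are smaller than $L$, so
\begin{equation}\label{eq:balance}
\sum_{z}\bigl(h_t(z)-h_0(z)\bigr)=2\cK_t^{(L)}\ge0,\qquad \E\cA_t\le uLt .
\end{equation}

The directions of the steps form a finite Markov chain. It has a single closed
class, because adsorptions alone lead from any state to the flat profile in the
periodic case and to the pyramid in the open case. By the ergodic theorem the
deterministic limits
\[
J_L(u,s)=\lim_{t\to\infty}\frac{\cK_t^{(s)}}{Lt},\qquad
J_L(u)=\lim_{t\to\infty}\frac{\Ng_t}{t}=J_L(u,L)
\]
exist almost surely and in expectation. Thus $J_L(u,s)$ is the stationary current
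of tiles per site carried by the global avalanches and by the avalanches larger
than $s$.

\begin{thm}\label{thm:main}
There is an absolute constant $C$ such that for both the periodic and the open
model, all $u>0$, all $2\le s\le L$ and all $t\ge s/(1+u)$,
\begin{equation}\label{eq:main}
\frac{\E\cK_t^{(s)}}{Lt}\le
C(1+u)\left[\ln\left(2+\frac{\ln s}{1+u}\right)\right]^{-1/4}.
\end{equation}
The same bound holds for $J_L(u,s)$. In particular, for every $u>0$,
\[
\lim_{L\to\infty}J_L(u)=0,\qquad \lim_{s\to\infty}\ \sup_{L\ge s}J_L(u,s)=0 .
\]
\end{thm}

The order of the limits in $t$ and $L$ does not matter. Indeed, take
$s=\min\{L,(1+u)t\}$ and use \eqref{eq:balance} with $\cK_t^{(L)}\le\cK_t^{(s)}$.
This gives $(Lt)^{-1}\sum_z\E h_t(z)\to0$ whenever both $L$ and $t$ tend to
infinity.

The second theorem identifies the length scale on which desorption takes over.

\begin{thm}\label{thm:cross}
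In the periodic model let $L\to\infty$, with $u=u(L)\ge1$. Then
\[
\frac{J_L(u)}{u}\longrightarrow
\begin{cases}
1/4 & \text{if } (\ln L)/u\to0,\\
0 & \text{if } (\ln L)/u\to\infty .
\end{cases}
\]
\end{thm}

From now on $w=1+u$, and $C_1,C_2,\dots$ are absolute constants.

\section{Growth, frozen valleys and large avalanches}

Let $n\ge1$ and let $I$ be an interval of $2n+3<L$ consecutive sites. Define
\[
\mu_I(t)=\min_I h_t+2\,\#\{\text{avalanches up to time $t$ that cover } I\}.
\]
Avalanches never increase $\mu_I$. Call a configuration $f$ \emph{ready} if its
minimum over $I$ is attained at a single site $x$, and $x$ is a valley that has an
adsorption clock. The process $\mu_I$ jumps upward exactly when the configuration
is ready and this clock rings. The jump then equals $1$.

Fix $\lambda\ge2$ and put $T=\lambda/w$. For a ready $f$, start the process from
$f$ with a tile added at $x$. Let $q_I(f)$ be the probability that the first jump
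of $\mu_I$ is upward and occurs by time $T$. If $f$ is not ready, put $q_I(f)=0$.

\begin{prop}\label{prop:key}
Suppose that $u/w\ge1/\lambda$ and $q_I(f)\ge1/\lambda$. Then, with probability
at least
\[
w^{-1}\exp(-C_1\lambda^3\ln\lambda),
\]
the process started from $f$ has, by time $2T$, an avalanche of size at least $n$
with an end in $I$.
\end{prop}

The essential point is that the bound depends on neither $n$ nor $L$. The rest of
this section proves the proposition, for both boundary conditions at once.

\subsection{Commutation of moves}

An avalanche changes many heights but only two links. We need the following
consequence.

\begin{lem}\label{lem:comm}
Let $S$ be a set of steps that, in a configuration $g$, contains the partner of
each of its members. Apply to $g$ a finite sequence of clock rings, each at a site
having either both of its steps in $S$ (an inner ring) or neither (an outer
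ring). Suppose all inner rings are moved to the front, the order within each
class being kept. Then the final directions of the steps are unchanged, and so
are the ends and the size of the avalanche caused by each ring.
\end{lem}

\begin{proof}
An adsorption at a valley $z$ replaces the links $[a,z]$, $[z,b]$ by $[a,b]$,
$[z-1,z+1]$. If the two old links coincide modulo $L$, it replaces this link by
$[z-1,z+1]$. All other links have no end at $z$ and survive.

Now let a ring at $a$ peel the link $[a,b]$ with base $k$; a ring at $b$ is
symmetric. The step $\{a-1,a\}$ begins a link $[a-1,b']$. These two links are
replaced by $[a-1,a+1]$ and $[b-1,b']$. Any other link either lies inside $(a,b)$
and is lowered as a whole, or is disjoint from $(a,b)$, or contains $(a,b)$ and
has base at most $k-2$. In each case it survives.

Record for every step its direction and its partner. We have shown that a ring at
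$z$ reads and changes only the records of the two steps at $z$ and of their
partners. These records also determine the ends and the size of the avalanche.
Therefore $S$ remains closed under taking partners, inner rings act only on the
records of $S$, and outer rings act only on the remaining records.
\end{proof}

\subsection{The interface with a frozen valley}

Let $f$ be as in Proposition \ref{prop:key}, with lowest site $x$ in $I$. For the
rest of Section 3, $h_t$ is the process started from $f$ with a tile added at
$x$, and $\omega$ is its family of clocks. Put
\[
m_t=\min_I h_t-1 .
\]
Let $\theta$ be the first time $t$ at which $\mu_I$ jumps or an avalanche with
base $m_{t-}$ covers $x$. Call $\theta$ \emph{favorable} if $\theta\le T$ and
$\mu_I$ does not jump downward at $\theta$. By assumption,
\begin{equation}\label{eq:fav}
\PP(\theta\text{ is favorable})\ge q_I(f)\ge1/\lambda .
\end{equation}

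We have $m_0=f(x)$. Before $\theta$, the number $m_t$ changes only when an
avalanche covers $I$, and then it drops by $2$. Write $d$ for the distance on the
ring. For $t<\theta$ define
\[
c_t(z)=m_t+d(z,x),\qquad g_t=\min(h_t,c_t),\qquad
E_t=\{z: h_t(z)>c_t(z)\}.
\]
The cone $c_t$ is a configuration whose only valley is $x$. The profile $g_t$ is
also a configuration, and $g_0=f$. It is the interface $h_t$ with the valley at
$x$ kept unfilled, and it differs from $h_t$ exactly on $E_t$. We have
$E_0=\{x\}$ and $x\in E_t$. Moreover,
\begin{equation}\label{eq:mono}
h_t-c_t\ \text{ is even and non-increasing along shortest paths leaving } x .
\end{equation}
Every site of $E_t$ has an adsorption clock. Indeed, in the open model $x\ne0$,
so $c_t(0)\ge m_t+1\ge0=h_t(0)$.

The profile $g_t$ does not follow the rules of the RPM. We will show that the RPM
can imitate it if we control the clocks in the box
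\[
B=\{z:d(z,x)\le r\},\qquad r=\lceil6\lambda\rceil .
\]
For a configuration $g$, let $S(g)$ consist of the steps incident to $B$ and
their partners in $g$. At most $8r+8$ sites are incident to $S(g)$.

At a time $t\le\theta$ we call the following clocks \emph{watched}: the clocks at
sites incident to $S(g_{t-})$, and the adsorption clock at the leftmost site where
$h_{t-}$ attains its minimum over $I$. All clocks in $B$ are watched. There are
at most $M=8r+9$ watched clocks of each type.

A \emph{word} is a finite sequence of clocks in $B$, called its \emph{letters}.
It acts on a configuration by ringing these clocks in order. If a clock of
$\omega$ rings at a site $z$ at time $t\le\theta$, put
\[
g^*_t=\begin{cases}
g_{t-} & \text{if } z\in B,\\
\text{the result of applying this ring to } g_{t-} & \text{if } z\notin B .
\end{cases}
\]

\begin{lem}\label{lem:words}
Let a clock of $\omega$ ring at time $t\le\theta$, and suppose that $d(y,x)<r$
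for all $y\in E_{t-}$.
\begin{enumerate}
\item[(a)] If $t<\theta$, some word of length at most $2r+1$ takes $g_t^*$ to
$g_t$. It has no desorption letter if the clock is an adsorption clock, and at
most two otherwise. It is empty if the clock is not watched.
\item[(b)] If $t=\theta$ is favorable, the clock is watched. There is a word of
length at most $2$ such that an avalanche of size at least $n$ with an end in $I$
occurs either in the passage from $g_{t-}$ to $g^*_t$ or when the word acts on
$g_t^*$. If the clock is an adsorption clock, this word has only one desorption
letter.
\end{enumerate}
\end{lem}

\begin{proof}
Let $z$ be the site of the clock. Write $h,m,c,g,E$ for the values at time $t-$.

(a) If $g_t$ is obtained by applying the same ring to $g$, we take the word
consisting of this clock when $z\in B$ and the empty word when $z\notin B$. Call
this the \emph{direct case}.

The map \eqref{eq:ads} commutes with the minimum of two configurations, and for
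$z\ne x$ it fixes $c$. So an adsorption ring at $z\neq x$ is a direct case. For
an adsorption ring at $x$ we have $g_t=g$, and we take the empty word.

The empty word also serves for a desorption ring that does not change $h$. If
$z\notin B$, then $g=h$ at $z$ and $z\pm1$, so such a ring does not change $g$
either.

It remains to consider the peeling of a link $[a,b]$ of $h$ with base $k$. By
symmetry let $z=a$, so that $h(a-1)=k-1$. Since $t<\theta$, there are two cases.

\emph{Case 1: $x\in(a,b)$ and $k<m$.} As $h>m$ on $I$, the avalanche covers $I$,
and the cone drops by $2$. At $a$ and $b$ we have $h-c\le k-m-1\le-2$. By
\eqref{eq:mono}, $h\le c-2$ everywhere outside $(a,b)$. Thus $g_t=g=h$ outside
$(a,b)$, while $g>k$ and $g_t=g-2$ inside. This is a direct case.

\emph{Case 2: $x\notin(a,b)$ or $k>m$.} The avalanche does not cover $I$, because
covering $I$ requires $x\in(a,b)$ and $k\le m$. Hence the cone stays in place,
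and
\[
g_t=g-2\cdot\mathbf 1_{(a,b)\setminus E}.
\]
Consider the set
\[
U=\{y\in(a,b):c(y)>k\}.
\]
It contains $(a,b)\setminus E$ and does not contain $x$. Since $\{c\le k\}$ is a
connected subset of the ring, $U$ has at most two components. Each of them is the
interior of a link $[a',b']$ of $g$ with base $k$. An end of such a link that
lies in $(a,b)$ satisfies $c=k<h$, so it belongs to $E\subset B$.

Each of these links is peeled by a desorption ring at its left end $a'$. If
$a'=a$, this holds because $g(a-1)\le h(a-1)=k-1$. If $a'\in(a,b)$, then
$c(a')=k$, and $a'\ne x$ by the assumption of Case 2. So $a'$ is not a valley of
$c$, and $g(a'-1)\le c(a'-1)=k-1$. In both situations $a'-1\notin U$, so peeling
one link does not prevent peeling the other. If $a\notin B$, then $a+1\notin E$,
so one component begins at $a$. It is peeled in the passage from $g$ to $g_t^*$.

Consequently at most two desorption letters take $g_t^*$ to
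$g-2\cdot\mathbf 1_U$. This configuration is lower than $g_t$ by $2$ on $U\cap E$
and agrees with $g_t$ elsewhere. A lowest site of disagreement is a valley:
otherwise it would have a lower neighbor at which the two configurations agree,
and $g_t$ would have an increment equal to $3$. We adsorb a tile at this site and
repeat. After at most $|E|\le2r-1$ adsorption letters we reach $g_t$.

Suppose finally that the clock is not watched. Then $a\notin B$, and the partner
of $\{a,a+1\}$ in $g$ is not incident to $B$. So the link $[a,b']$ of $g$ has
$b'\notin B$, which forces $b'=b$ and $U=(a,b)$. The box $B$ is connected and
contains $x\notin U$, but it contains neither $a$ nor $b$. Hence
$B\cap U=\emptyset$, and the word constructed above is empty.

(b) First let $\mu_I$ jump upward at $\theta$. The clock is the adsorption clock
at the unique lowest site of $I$, so it is watched. As in (a), at most one
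adsorption letter takes $g^*_\theta$ to $g'=\min(h_\theta,c)$. Now
$h_\theta\ge m+2$ on $I$. On one side of $x$, say the right one, $I$ has at least
$n+1$ sites. Then
\[
g'(x)=m,\qquad g'(x+1)=m+1,\qquad g'(x+j)\ge m+2\quad(2\le j\le n+1).
\]
A desorption letter at $x+1$ causes an avalanche of size at least $n$ with the
end $x+1\in I$.

Now let a link $[a,b]$ of $h$ with base $m$ and $x\in(a,b)$ be peeled at
$\theta$, say by a ring at $a$. Then $I\subset(a,b)$, and $[a,x]$, $[x,b]$ are
links of $g$. In particular $\{a,a+1\}\in S(g)$, so the clock is watched. Applied
to $g$, the ring at $a$ peels $[a,x]$; we use it as a letter if $a\in B$. After
that $x$ is a slope, and a desorption letter at $x$ peels $[x,b]$. Both
avalanches have the end $x$, and their sizes add up to at least $2n+2$.
\end{proof}

\subsection{The probability of the modified history}

We now prove Proposition \ref{prop:key}. Put
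\[
N_0=3M\lambda,\qquad N_1=\frac{8M\lambda^2}{w},\qquad
\varepsilon=\frac1{16Mw\lambda N_0}\le T .
\]
Let $t_1<\dots<t_N$ be the times in $[0,\min(\theta,T)]$ at which watched clocks
ring, and put $S_j=S(g^*_{t_j})$. Let $G$ be the event, determined by $\omega$,
that $\theta$ is favorable and the following conditions hold.
\begin{enumerate}
\item[(i)] $d(y,x)<r$ for all $y\in E_t$ and all $t<\min(\theta,T)$.
\item[(ii)] $N\le N_0$.
\item[(iii)] At most $N_1$ of the $N$ watched rings are desorption rings.
\item[(iv)] For every $j\le\min(N,N_0)$, the window $(t_j,t_j+\varepsilon]$
contains no further $t_i$ and no ring at a site incident to $S_j$.
\end{enumerate}

Each condition fails with probability at most $1/(8\lambda)$. To check this,
recall that a counting process with bounded predictable intensity is dominated by
a Poisson process. Also, a Poisson variable of mean $\nu$ is at least $3\nu$ with
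probability at most $e^{-\nu}$.

For (i), Cases 1 and 2 above show that avalanches before $\theta$ add no site to
$E_t$. By \eqref{eq:mono}, an adsorption can add a site only if its neighbor
toward $x$ is already in $E_t$. So the largest distance from $x$ reached by $E_t$
grows in unit jumps, at rate at most $2u$. Since $2uT\le2\lambda$, condition (i)
fails with probability at most $e^{-2\lambda}\le1/(8\lambda)$.

Watched clocks have total rate at most $Mw$, so (ii) fails with probability at
most $e^{-M\lambda}$. Watched desorption clocks ring at most $MT=N_1/(8\lambda)$
times on average, so Markov's inequality handles (iii). Finally, each $t_j$ is a
stopping time at which $S_j$ is known. The $j$th window therefore violates (iv)
with probability at most $2Mw\varepsilon$, and
$2Mw\varepsilon N_0=1/(8\lambda)$. Together with \eqref{eq:fav} this gives
\begin{equation}\label{eq:G}
\PP(G)\ge\frac1{2\lambda}.
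\end{equation}

On $G$ we have $t_N=\theta$. Lemma \ref{lem:words} attaches to each $t_j$ a word
$W_j$, which we choose by some fixed rule. Construct a process $f_t$ that starts
from $f$ and uses the clocks of $\omega$ outside $B$ and \emph{new independent
clocks} inside $B$. This is an RPM with the correct law.

Given $\omega\in G$, let $H$ be the following event for the new clocks. For each
$j$, their rings in the window $(t_j,t_j+\varepsilon]$ spell exactly $W_j$, and
they do not ring at any other time in $[0,\theta+\varepsilon]$. The windows are
disjoint by (iv).

We claim that on $G\cap H$ the process $f_t$ has the required avalanche. Consider
first the ideal sequence of moves: the rings of $\omega$ outside $B$ in their
order, with $W_j$ inserted immediately after time $t_j$. By Lemma
\ref{lem:words}, this sequence leads $f=g_0$ through the configurations $g_t$,
$t<\theta$. It then produces an avalanche of size at least $n$ with an end in
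$I$.

The actual sequence differs only in that the letters of $W_j$ are interlaced with
the outside rings of the $j$th window. The set $S_j$ is closed under taking
partners in $g^*_{t_j}$. The letters are inner rings for $S_j$, and by (iv) the
outside rings of the window are outer rings. Applying Lemma \ref{lem:comm} for
$j=1,\dots,N$ in turn, we see that the two sequences give the same steps at the
end of every window, and avalanches with the same ends and sizes. Since
$\theta+\varepsilon\le2T$, the claim follows.

It remains to bound the probability of $H$. Let $k_j\le 2r+1$ be the length of
$W_j$. Let $k_{\rm a}$ and $k_{\rm d}$ be the total numbers of adsorption and
desorption letters. By Lemma \ref{lem:words} and (iii), $k_{\rm d}\le2N_1+1$. The
clocks in $B$ have total rate at most $(2r+1)w$. Using $u/w\ge1/\lambda$, we get
on $G$
\begin{align*}
\PP(H\mid\omega)
&\ge e^{-2T(2r+1)w}\Bigl(\frac uw\Bigr)^{k_{\rm a}}w^{-k_{\rm d}}
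\prod_{j=1}^N\frac{(\varepsilon w)^{k_j}}{k_j!}\\
&\ge e^{-2\lambda(2r+1)}
\left(\frac{\varepsilon w}{\lambda(2r+1)}\right)^{(2r+1)N_0}w^{-2N_1-1}.
\end{align*}
Here $r$ and $M$ are of order $\lambda$, $N_0$ is of order $\lambda^2$, and
$\varepsilon w$ is of order $\lambda^{-4}$. Also $N_1\ln w\le8M\lambda^2$. Hence
\[
\PP(H\mid\omega)\ge w^{-1}\exp(-C_2\lambda^3\ln\lambda).
\]
Multiplying by \eqref{eq:G} proves Proposition \ref{prop:key}. \qed

\section{Estimates of the currents}

\subsection{Summation over scales}

We prove Theorem \ref{thm:main}. The process $h_t$ again starts from the
substrate. Fix $s,t$ as in the theorem, so that $wt\ge s$, and put
\[
\delta=\frac{\E\cK_t^{(s)}}{wLt}.
\]
We may assume $\delta>0$. By \eqref{eq:balance}, $\delta\le u/w$. Set
$\lambda=10/\delta$ and $T=\lambda/w$. Then $\lambda\ge10$ and $u/w\ge1/\lambda$.

Assume first that $s\ge2\lambda$, which implies $2T\le t$. Let $n$ be an integer
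with $1\le n\le s/\lambda$, so that $2n+3\le5n<L$. In the sums below $I$ runs
over all $L$ intervals of $2n+3$ sites.

\emph{Step 1: the local minima rise.} The minimum over $I$ is at most $n+1$ below
the height at the center of $I$. An avalanche of size $\sigma>s$ covers
$\sigma-2n-2\ge\sigma(1-(2n+2)/s)$ of the intervals. By \eqref{eq:balance},
\begin{align*}
\sum_I\mu_I(t)&\ge2\cK^{(L)}_t-(n+1)L
+2\Bigl(1-\frac{2n+2}s\Bigr)\bigl(\cD_t^{(L)}-\cD_t^{(s)}\bigr)\\
&\ge2\cK_t^{(s)}-(n+1)L-\frac{4(n+1)}s\,\cA_t .
\end{align*}
Since $wt\ge s$ and $n+1\le2s/\lambda$, taking expectations gives
\begin{equation}\label{eq:rise}
\sum_I\E\mu_I(t)\ge wLt\Bigl(2\delta-\frac{5(n+1)}s\Bigr)\ge\frac{10\,wLt}\lambda .
\end{equation}

\emph{Step 2: they often rise twice in quick succession.} Call an upward jump of
$\mu_I$ \emph{quick} if the next jump is also upward and follows within time $T$.
Let $Q_I$ be the number of quick jumps in $[0,t]$.

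We have $\mu_I(0)=0$, and upward jumps equal $1$. So in $[0,t]$ the upward jumps
outnumber the downward ones by at least $\mu_I(t)$. An upward jump that is not
quick is the last jump in $[0,t]$, or is followed by a downward jump in $[0,t]$,
or is followed by a pause in $[0,t]$ longer than $T$. Therefore
\[
Q_I\ge\mu_I(t)-1-\frac tT\ge\mu_I(t)-\frac{2wt}{\lambda}.
\]
On the other hand, the Markov property gives
$\E Q_I=u\int_0^t\E q_I(h_\tau)\,d\tau$. Combining this with \eqref{eq:rise},
with $u\le w$ and with $q_I\le\lambda^{-1}+\mathbf 1\{q_I\ge\lambda^{-1}\}$, we
obtain
\begin{equation}\label{eq:often}
\sum_I\int_0^t\PP\bigl(q_I(h_\tau)\ge1/\lambda\bigr)\,d\tau\ge\frac{7Lt}\lambda .
\end{equation}

\emph{Step 3: large avalanches are frequent.} Let $Y_n$ be the number of
avalanches of size at least $n$ in $[0,2t]$. Let $F_{I,\tau}$ be the event that
such an avalanche with an end in $I$ occurs in $(\tau,\tau+2T]$. A given avalanche
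has an end in at most $2(2n+3)\le10n$ intervals. Hence
\[
\sum_I\int_0^t\PP(F_{I,\tau})\,d\tau\le20\,nT\,\E Y_n .
\]
By Proposition \ref{prop:key}, the Markov property and \eqref{eq:often}, the left
side is at least $7Lt(\lambda w)^{-1}\exp(-C_1\lambda^3\ln\lambda)$. As
$T=\lambda/w$, it follows that
\begin{equation}\label{eq:tail}
\frac{\E Y_n}{Lt}\ge\frac{\exp(-C_3\lambda^3\ln\lambda)}{n},
\qquad1\le n\le s/\lambda .
\end{equation}

\emph{Step 4: the balance of tiles.} The sum $\sum_{n\ge1}Y_n$ is the number of
tiles removed up to time $2t$. By \eqref{eq:balance} its expectation is at most
$2wLt$. Summing \eqref{eq:tail} over $n$ gives
\[
\ln(s/\lambda)\le2w\exp(C_3\lambda^3\ln\lambda).
\]
This inequality is trivially true in the remaining case $s<2\lambda$. In both
cases it implies
\[
\ln\Bigl(2+\frac{\ln s}w\Bigr)\le C_4\lambda^4=10^4C_4\,\delta^{-4},
\]
which is \eqref{eq:main}. Letting $t\to\infty$ gives the bound for $J_L(u,s)$,
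and the two limits follow. \qed

\subsection{The regime $\ln L\ll u$}

The second limit in Theorem \ref{thm:cross} follows from Theorem \ref{thm:main}
with $s=L$. We prove the first one.

The map \eqref{eq:ads} preserves the order of configurations, and avalanches only
lower the heights. So $h_t$ lies below the process driven by the adsorption
clocks alone, which is the TASEP on a half-filled ring. Its stationary measure is
uniform, and a site is a valley with probability $L/(4(L-1))$. Hence
\[
J_L(u)\le\frac{uL}{4(L-1)} .
\]

For the lower bound we use a standard estimate of last passage percolation. Give
the points of $\Z_{>0}^2$ independent exponential weights of mean $1$. Let
$\Gamma_k$ be the largest weight of an up-right path with $k$ points starting at
$(1,1)$. For every $\eta>0$ there is $\kappa>0$ such that, for large $k$,
\begin{equation}\label{eq:lpp}
\PP\bigl(\Gamma_k>(2+\eta)k\bigr)\le e^{-\kappa k}.
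\end{equation}
Indeed, by comparison with the stationary model \cite{BCS}, the largest weight of
a path ending at $(i,j)$ is at most $X+X'$, where $X$ is a sum of $i$ and $X'$ a
sum of $j$ independent exponential variables of mean $2$. Apply Chernoff's bound
to $X$ and $X'$ separately and sum over $i+j=k+1$.

Fix $0<\eta<1/2$ and put
\[
k=\lceil2\kappa^{-1}\ln L\rceil,\qquad t=(2+\eta)k/u .
\]
Then $k\to\infty$, $k=o(u)$, and $2k<L$ for large $L$. Start from an arbitrary
configuration and measure heights from its minimum, so that they are always
non-negative.

A \emph{backward path} starts at some site at time $t$ and runs backward in time.
Whenever it meets an adsorption ring at its current site, it moves to one of the
two neighbors. It stops after $k$ moves or at time $0$. Given the adsorption
clocks, there are at most $L2^k$ backward paths.

Fix a starting site and, for the moment, let the clocks and paths continue to
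negative times. Let $\tau(j,y)$ be the longest time a path can take to meet its
$j$th ring, among the paths that meet it at $y$. Then $\tau(j,y)$ is the first
backward time after $\max\{\tau(j-1,y-1),\tau(j-1,y+1)\}$ at which the clock at
$y$ rings, undefined terms being omitted. This is the recursion of last passage
percolation with independent exponential weights of rate $u$. Thus
$\max_y\tau(k,y)$ has the law of $\Gamma_k/u$. By \eqref{eq:lpp}, with probability
at least $1-Le^{-\kappa k}\ge1-1/L$, every backward path completes $k$ moves
before reaching time $0$.

Suppose that this happens and that $h_t(z)\le(1-2\eta)k$ for some $z$. Take the
backward path from $z$ that always moves to a lowest neighbor, and read it
forward in time. By \eqref{eq:ads}, the height along it increases by $1$ at each
of the $k$ moves. Otherwise the height changes only when an avalanche covers the
current site, and then it decreases by $2$.

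At least $\eta k-1$ avalanches hit this path while its height is at most $k$. If
the height never exceeds $k$, this follows from the total increment. If it does
exceed $k$, it follows by counting the decrements after the last time it does so.

Now condition on the adsorption clocks and fix one backward path. A site at
height at most $k$ lies inside at most $k$ links, each peeled at rate at most
$2$. So the number of hits of the above kind is dominated by a Poisson variable
of mean $\nu=2kt=o(k)$. The probability that some path receives at least
$\eta k-1$ such hits is at most
\[
L2^k\Bigl(\frac{e\nu}{\eta k-1}\Bigr)^{\eta k-1}\longrightarrow0,
\]
because $L\le e^{\kappa k/2}$.

We conclude that, uniformly in the initial configuration, the minimum rises by at
least $(1-2\eta)k$ in time $t$ with probability $1-o(1)$. Since the minimum never
decreases, iteration gives
\[
2J_L(u)\ge(1-o(1))\,\frac{1-2\eta}{2+\eta}\,u .
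\]
Letting $\eta\to0$ completes the proof of Theorem \ref{thm:cross}. \qed

\section{Conclusion}

We have shown that the RPM has no moving phase. The vanishing of the current in
the large system limit, known at $u=1$ from \eqref{eq:P}, holds at every finite
adsorption rate. This confirms the qualitative prediction of \cite{AR}. The
positive limiting velocities reported in \cite{JA} are finite-size effects, and
exponents fitted under the assumption of such a limit need to be reconsidered.

Inequality \eqref{eq:tail} also suggests why the avalanche exponent measured at
large $u$ is close to $2$ \cite{ALR}. As long as the smaller avalanches leave a
fixed share of the growth uncompensated, the tail of the size distribution cannot
fall below a constant multiple of $1/n$.

The bound \eqref{eq:main} decays very slowly, and we do not expect its rate to be
optimal. In particular, we do not decide whether $J_L(u)$ at fixed $u>1$ decays
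as a power of $L$, as proposed in \cite{AR}, or only logarithmically. Nor do we
prove that the massive phase ends exactly at $u=1$. Both questions call for lower
bounds on the current beyond the crossover scale of Theorem \ref{thm:cross}.

\end{document}
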